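\documentclass{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathcal C}}
\DeclareMathOperator{\tr}{tr}

\title[Walk-regular graphs on surfaces]{Walk-regular graphs on surfaces and the Archimedean tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the walk-regular graphs of large tree-width on an arbitrary closed surface. Each of them is the quotient of an Archimedean tiling by a lattice of translations. They are all vertex-transitive, with exactly one family of exceptions: the flag graphs of the chiral hexagonal maps on the torus. We assume neither 3-connectedness nor any regularity of the embedding.
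\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with adjacency matrix $A$. Unless stated otherwise, graphs are finite, simple and connected. The entry $(A^m)_{v,v}$ counts the closed walks of length $m$ at $v$. Two vertices are \emph{cospectral} if these counts agree for every $m$, or equivalently, if every spectral projection of $A$ has the same diagonal entry at both. The graph is \emph{walk-regular} \cite{GM} if all its vertices are cospectral. Vertex-transitive graphs are walk-regular, and we ask when the converse holds.

This is the discrete form of a question about echolocation, the problem of hearing one's position on a Riemannian manifold \cite{WX}. Particular pairs of points can sound alike without being related by an isometry \cite{DMS,FKX}. On the other hand, Wang, Wyman and Xi \cite{WWX} proved that a closed surface of any genus on which \emph{all} points sound alike is homogeneous.

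Kong, Wyman and Xi \cite{KWX} obtained a discrete counterpart in genus zero: 3-connected walk-regular planar graphs are vertex-transitive. They also found a counterexample with twelve vertices on the torus. For vertex-transitive graphs much more is known. Babai \cite{Ba} and Thomassen \cite{Th} showed that all but finitely many of those drawn on a given surface can be drawn on the torus or the Klein bottle. Their arguments use the automorphism group, which a walk-regular graph does not supply.

Our main result treats every surface, for graphs of large tree-width, that is, with a large grid minor. We name the eleven Archimedean tilings by the lengths of the faces around a vertex, and identify a tiling with its graph. In $4.8^2$ and $3^2.4.3.4$, the symmetries that are translations or half-turns have two orbits of vertices, which we call the two \emph{classes}.

\begin{theorem}\label{main}
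For every $g\ge0$ there is a number $w(g)$ with the following property. A graph of Euler genus at most $g$ and tree-width at least $w(g)$ is walk-regular if and only if it is isomorphic to $L/\Lambda$, where $L$ is an Archimedean tiling, $\Lambda$ is a lattice of translations of $L$, and one of the following holds:
\begin{enumerate}
\item $L$ is $3^6$, $4^4$, $6^3$ or $3^3.4^2$;
\item $L$ is $4.8^2$ or $3^2.4.3.4$, and $\Lambda$ is normalized by a symmetry of $L$ that interchanges the two classes;
\item $L$ is $3.6.3.6$, $3.12^2$, $3.4.6.4$, $3^4.6$ or $4.6.12$, and $\Lambda$ is invariant under rotation by $\pi/3$.
\end{enumerate}
Such a graph fails to be vertex-transitive precisely when $L=4.6.12$ and no reflection of $L$ normalizes $\Lambda$.
\end{theorem}

The exceptions are the flag graphs of the chiral maps $\{6,3\}_{b,c}$, and their tree-width is unbounded. The theorem also gives a spectral version of the result of Babai and Thomassen.

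\begin{corollary}
For each $g\ge3$, the walk-regular graphs of Euler genus $g$ have bounded tree-width.
\end{corollary}

As in \cite{KWX}, we begin by converting counts of closed walks into counts of faces. To show that short cycles are faces we use an inequality for effective resistances. It rests on an identity that belongs to the theory of resistance curvature of Devriendt and Lambiotte \cite{DL,De}. Euler's formula then shows that a large part of the graph agrees with a tiling. Next we rule out defects, such as a few small handles, by extending the tiling across them. Finally, we decide which quotients are walk-regular by applying Laurent's theorem on torsion points \cite{La} near the top of the spectrum. Vertex-transitivity of these quotients has been studied by Datta and Maity \cite{DM}, who showed that it always holds in case (1) and can fail for each of the other seven tilings.

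\begin{remark}
We do not classify the walk-regular graphs of bounded tree-width, and we do not estimate $w(g)$. In particular, we do not prove that there are only finitely many walk-regular graphs of each Euler genus $g\ge3$. The example in \cite{KWX} shows that the tree-width hypothesis cannot simply be dropped from Theorem \ref{main}.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec tools} contains two general lemmas, and Section \ref{sec examples} verifies the examples. The converse occupies Sections \ref{sec local}, \ref{sec global} and \ref{sec quotients}, which follow the three steps just described.

\section{Closed walks control short cycles}\label{sec tools}

A closed walk is \emph{reduced} if, read cyclically, it never reverses its previous step. Let $c_m(v)$ count the reduced closed walks of length $m$ at $v$, and let $\C_m(v)$ count the $m$-cycles through $v$. Then $c_m=2\C_m$ whenever $m$ is less than twice the girth. The following fact is standard.

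\begin{lemma}\label{lem reduced}
In a walk-regular graph of degree $d$, finite or not, $c_m(v)$ is independent of $v$ and is determined by the numbers $(A^k)_{v,v}$ with $k\le m$.
\end{lemma}

\begin{proof}
The number $b_m(v)$ of non-backtracking walks from $v$ to $v$ of length $m$ is a diagonal entry of a polynomial in $A$ of degree $m$. Put $t_m=b_m-c_m$, which vanishes for $m\le4$. For $m\ge5$, deleting the first and last steps gives
\[
t_m(v)=\sum_{w\sim v}b_{m-2}(w)-2c_{m-2}(v)-(d-2)c_{m-4}(v)-(d-1)t_{m-4}(v).
\]
The lemma follows by induction.
\end{proof}

We shall often fill in certain short cycles of $G$ with discs, in such a way that the universal cover of the resulting complex has a vertex-transitive 1-skeleton. A closed walk is then called \emph{essential} if it is not null-homotopic. Subtracting the counts in the cover, we see that all vertices have the same number of essential closed walks of each length, and likewise for reduced ones. A shortest essential closed walk is a cycle. Hence \emph{all vertices lie on equally many shortest essential cycles}.

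For background on electrical networks, see \cite{LP}.

\begin{lemma}\label{lem wheel}
Let $G$ be walk-regular with $n$ vertices, and let $Z$ be a cycle of length at most $\ell$. Let $S$ be a union of components of $G-Z$, let $v\in S$, and let $c$ be the effective conductance between $v$ and $Z$. Then
\[
F_\ell(c):=\sum_{j=0}^{\ell-1}\frac{c}{c+4\ell\sin^2(\pi j/\ell)}\ \ge\ 2-\frac{2|S|}{n}.
\]
\end{lemma}

\begin{proof}
Let $\Delta=dI-A$. Its pseudoinverse $\Delta^+$ has constant diagonal, so the effective resistance is $R(v,a)=2\Delta^+_{v,v}-2\Delta^+_{v,a}$. Let $\varphi$ equal $1$ at $v$, vanish on $Z$, and be harmonic elsewhere. Then $0\le\varphi\le1_S$ and $\Delta\varphi=\sum_{a\in Z}k_a(\delta_v-\delta_a)$, where $k_a\ge0$ and $\sum k_a=c$. Therefore
\[
\sum_{a\in Z}k_aR(v,a)=2(\Delta^+\Delta\varphi)(v)=2-\frac2n\sum_u\varphi(u)\ge2-\frac{2|S|}n.
\]

Eliminate all vertices outside $Z\cup\{v\}$ by taking a Schur complement. This preserves effective resistances. The reduced network contains a wheel whose spokes have conductances $k_a$ and whose rim edges have conductance $1$. Discarding the rest, and subdividing the rim until it has length $\ell$, can only increase resistances. So the left side above is at most
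\[
\tr K(K+\Delta_\ell)^{-1}=\ell-\tr\Delta_\ell(K+\Delta_\ell)^{-1},
\]
where $K=\operatorname{diag}(k_a)$ and $\Delta_\ell$ is the Laplacian of the $\ell$-cycle. This expression is concave in $K$ and invariant under rotating the rim. It is therefore at most its value at $K=(c/\ell)I$, which is $F_\ell(c)$.
\end{proof}

The function $F_\ell$ is increasing, and direct evaluation gives
\begin{equation}\label{eq values}
F_4(4.8),\quad F_5(3.51),\quad F_6(8/3),\quad F_{10}(3/2)\quad<\quad1.999.
\end{equation}

\section{Toroidal examples}\label{sec examples}

Every symmetry of $L$ that normalizes $\Lambda$ acts on $L/\Lambda$. This includes all translations and half-turns, which are already transitive in case (1) of Theorem \ref{main}. In case (2) the additional symmetry makes the action transitive. In case (3) all orientation-preserving symmetries act, and they are transitive unless $L=4.6.12$.

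For $L=4.6.12$ they have two orbits, which form a bipartition of $L/\Lambda$ into equal halves. Let $B$ be the corresponding block of $A$. The identity $\tr(BB^t)^k=\tr(B^tB)^k$ shows that the two orbits have the same closed walk counts. Thus $L/\Lambda$ is walk-regular.

When the tree-width is large, $\Lambda$ has no short vectors, and the only 4- and 6-cycles of this graph are faces. Automorphisms then preserve the squares and hexagons, hence also the dodecagons, and so they lift to symmetries of $L$ normalizing $\Lambda$. The two orbits can thus be interchanged exactly when a reflection normalizes $\Lambda$. It remains to prove the ``only if'' part of Theorem \ref{main}.

\section{Walk-regular graphs on a fixed surface}\label{sec local}

\subsection{Auxiliary lemmas}
From now on $G$ is walk-regular of degree $d$ on $n$ vertices, and is cellularly embedded in a closed surface $\Sigma$ of Euler genus at most $g$. We write $O(1)$ for quantities bounded in terms of $g$. A quantity is \emph{large} if it tends to infinity with the tree-width of $G$. By Euler's formula we may assume $3\le d\le6$.

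The \emph{type} of $v$ is the cyclic sequence $r_1(v),\dots,r_d(v)$ of the lengths of the faces around it. Its \emph{curvature} is
\[
\kappa(v)=1-\frac d2+\sum_{i=1}^d\frac1{r_i(v)},
\]
and $v$ is \emph{flat} if $\kappa(v)=0$. A cycle is \emph{small} if it bounds a disc with at most $10^{-4}n$ interior vertices. We call this disc its \emph{inside}. Fix a sufficiently large absolute constant $R$, and let ``near'' mean within distance $R$.

\begin{lemma}\label{lem region}
There is a connected set $W$ of vertices such that:
\begin{enumerate}
\item every cycle of length at most $10$ near $W$ is small;
\item some disc of $\Sigma$ is bounded by a large wall of $G$, contains that wall, and has all its vertices in $W$;
\item only $O(1)$ edges leave $W$, and $\sum_{v\in W}\kappa(v)=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following consequence of the additivity of the Euler characteristic. If disjoint simple closed curves all lie in the closure of one component $F$ of their complement, then all but at most $g$ of them bound discs disjoint from $F$.

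By the grid theorem \cite{RS}, $G$ contains a large wall, that is, a subdivided hexagonal grid. Apply the observation to bricks that are far apart. It shows that all but $O(1)$ bricks bound discs missing the rest of the wall. So there are more than $10^4$ large subwalls lying in disjoint discs, and one of these discs has at most $10^{-4}n$ vertices. Call a vertex tame if all cycles of length at most $10$ near it are small. All vertices in the central part of our disc are tame, because they are enclosed by many concentric cycles of the wall. Let $W$ be the component of the set of tame vertices that contains them. This gives (1) and (2).

Suppose that many edges leave $W$. Choose many outside neighbors of $W$ that are far apart. Each is near a cycle of length at most $10$ that is not small. These cycles are disjoint, and they all border the component of their complement that contains $W$. All but $g$ of them bound disjoint discs with more than $10^{-4}n$ vertices each. So there are at most $g+10^4$ of them.

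Finally, the induced embedding of $G[W]$ has total curvature between $2-g$ and $2$. Passing from it to $G$ changes only $O(1)$ degrees and $O(1)$ faces, and each face contributes at most $1$ to the sum.
\end{proof}

The negative values of $\kappa$ are bounded away from zero. So if $\kappa\le0$ on $W$, then all but $O(1)$ vertices of $W$ are flat. We call a case \emph{negative} if $\kappa<0$ on $W$, and \emph{positive} if $\kappa$ exceeds a positive constant at all but $O(1)$ vertices of $W$. Both are impossible by (3).

We also count as positive the cases in which all types are $4.4.m$, or all are $3^3.m$. Here $\kappa=1/m$. Each of the many $m$-faces within the disc in (2) contributes at least $1$ to the total curvature, so (3) fails again.

Suppose that all but $O(1)$ vertices of $W$ are flat. Then some large subwall bounds a disc containing only flat vertices. Making its faces regular polygons turns it into a simply connected flat surface. A large ball in it is therefore a patch of a plane tiling by regular polygons. We refer to this ball as a \emph{flat patch}.

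\begin{lemma}\label{lem inside}
Let $d\le5$, let $Z$ be a cycle of length at most $10$ near $W$, and let $v$ be a vertex inside $Z$.
\begin{enumerate}
\item The length of $Z$ is at least $5$, and at least $6$ if $d=3$.
\item If $(d,|Z|)$ is $(4,5)$ or $(3,6)$, then $v$ has at least three neighbors on $Z$.
\item If $d=3$ and $\C_3=0<\C_4$, then $v$ is within distance $3$ of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $v$ has $j$ neighbors inside $Z$. The test function equal to $1$ at $v$ and $1/d$ at these neighbors gives $c\le d-j/d$. Now (1) and (2) follow from Lemma \ref{lem wheel} and \eqref{eq values}.

In (3), the numbers of edges between consecutive spheres about $v$ are at most $3,6,9,18$, because $v$ lies on a 4-cycle. If $v$ had distance at least $4$ from $Z$, we would get $1/c\ge\frac13+\frac16+\frac19+\frac1{18}=\frac23$. This contradicts Lemma \ref{lem wheel} and \eqref{eq values}.
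\end{proof}

Thus, near $W$ and for $d\le5$, every triangle is a face. Every 4-cycle is a face, called a \emph{square}, or bounds a \emph{diamond} formed by two adjacent triangles. The ends of their common edge are the \emph{hinges} of the diamond, and the other two vertices are its \emph{tips}.

A 5-cycle with no vertex inside is a face, a \emph{house} (a square and an adjacent triangle), or a \emph{fan} (three consecutive triangles about a vertex, its pivot). Let $t(Q)$ be the number of triangles adjacent to a square $Q$, and $s(T)$ the number of squares adjacent to a triangle $T$. Let $e(v)$ count the edges at $v$ that separate a square from a triangle. The number of houses through $v$ is
\begin{equation}\label{eq houses}
\sum_{Q\ni v}t(Q)+\sum_{T\ni v}s(T)-e(v).
\end{equation}

We will also use a \emph{parity argument}: the faces adjacent to a face of odd length cannot alternate between two kinds.

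\begin{proposition}\label{prop local}
There is an Archimedean tiling $L$ such that all but $O(1)$ vertices of $W$ have the type of $L$.
\end{proposition}

For $d=6$ we have $\kappa\le0$, with equality only for $3^6$. We treat the other degrees in turn. In the rest of this section, statements about faces refer to vertices near $W$.

\subsection{The cubic cases}

\subsubsection*{Girth at least $6$} Here $\kappa\le0$, with equality only for $6^3$.

\subsubsection*{Girth $5$} By Lemma \ref{lem inside}, all 5- and 6-cycles are faces. The case $\C_5=3$ is positive, and parity excludes $\C_5=2$. Let $\C_5=1$. Then $\C_6=0$ is negative, parity excludes $\C_6=1$, and $\C_6=2$ is positive.

\subsubsection*{Girth $3$} Since $G\ne K_4$, we have $\C_3=1$. Contract all triangles to obtain a cubic multigraph $H$ of girth $\gamma$. With the triangles filled in, the shortest essential cycles of $G$ correspond to the $\gamma$-cycles of $H$. So all edges of $H$ lie on the same number $\lambda>0$ of $\gamma$-cycles. It follows that every pair of adjacent edges lies on $\lambda/2$ of them. In particular $H$ is simple and has no bridge.

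Suppose that $\{xa,yb\}$ is an edge cut of $H$, with $a,b$ on the same side. A $\gamma$-cycle through it consists of the two cut edges and shortest paths on the two sides, of lengths $p$ and $q$ say. Both other edges at $a$ begin such a path, so $2p\ge\gamma$. Likewise $2q\ge\gamma$, which contradicts $p+q+2=\gamma$.

If $\gamma\le5$, then a $\gamma$-cycle near $W$ separates $\Sigma$ and has at most two edges leaving it on one side. By the above it has none there, so it is a face. All types are then $3.(2\gamma)^2$, a positive case. So $\gamma\ge6$ and $\kappa\le0$, with equality only for $3.12^2$.

\subsubsection*{Girth $4$} The cases $\C_4\ge2$ are positive, so $\C_4=1$. Call an edge a \emph{link} if it lies on no 4-cycle. Faces other than squares alternate between links and other edges, and so have even length. By Lemma \ref{lem inside}, all 5- and 6-cycles are faces, so $\C_5=0$. If $\C_6=0$, then $\kappa\le0$, with equality only for $4.8^2$. The case $\C_6=2$ is positive.

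Let $\C_6=1$. Everywhere in $G$, each 6-cycle has three links. Indeed, one with two links would cross two 4-cycles between opposite corners, and could be rerouted. Label the links $s_1$, the other edges of 6-cycles $s_2$, and the remaining edges $s_0$. With the 4- and 6-cycles filled in, the universal cover has as its 1-skeleton the Cayley graph of
\begin{equation}\label{eq coxeter}
\langle s_0,s_1,s_2\mid s_i^2,\ (s_0s_2)^2,\ (s_1s_2)^3\rangle.
\end{equation}
Let $m\ge7$ be the length of a shortest essential cycle. The third face at a vertex alternates $s_0,s_1$ and is essential. So if $m\ge11$, then $\kappa\le0$, with equality only for $4.6.12$.

Suppose $m\le10$, and let $Z$ be an essential $m$-cycle through a vertex of $W$. We claim that $Z$ is a face, which makes the case positive. If it is not, then $Z$ uses $s_2$. Shrink hexagons to vertices and squares to edges. This gives a cubic graph $H$, which is simple because $m\ge7$. By minimality $Z$ projects to a cycle $Z'$, of length $j$ say, and $m\ge2j+1$. So $j\in\{3,4\}$, and the faces of $H$ inside $Z'$ have length at least $m/2>j$.

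Suppose that $Z'$ has $s$ vertices inside, and that $i$ of its own vertices have their third edge inside. By Euler's formula there are $1+(s+i)/2$ faces $f$ inside, and $\sum_f(6-|f|)=6+2i-j$. For either value of $j$ this forces $s>i$. So some vertex inside is not adjacent to $Z'$. A vertex of its hexagon is within distance $3$ of $Z$ only by way of a path $s_0s_1s_0$, and there are at most $i\le4$ such paths. This contradicts Lemma \ref{lem inside}(3).

\subsection{The 4-regular cases}
If $\C_3=0$, then $\kappa\le0$, with equality only for $4^4$. The cases $\C_3\ge3$ are positive.

Let $\C_3\in\{1,2\}$. Then no 5-cycle has a vertex inside. Otherwise Lemma \ref{lem inside} gives either one vertex with four neighbors on the cycle, or two adjacent vertices with three each. In both situations one of these vertices lies on three triangles.

\subsubsection*{Case $\C_3=1$}
The case $\C_4\le1$ is negative and $\C_4=3$ is positive. So each vertex has a triangle, two squares and one \emph{big} face, of length at least $5$. The number $\C_5$ counts the houses through a vertex, plus one if its big face is a pentagon. Hence the vertices of a big face lie on equally many houses.

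Suppose that a triangle $vxa$ has its edge $vx$ on a big face $F$. Its other two edges lie on squares. We call such a vertex $a$ an \emph{apex}. Let $vaa'v'$ and $Q=vv'y'y$ be the squares at $v$. The edge $a'v'$ lies on a triangle, since otherwise $a'$ would have two big faces or $v'$ three squares. So $a'$ is again an apex. Continuing, we see that a big face containing an apex consists of apexes. By \eqref{eq houses}, an apex lies on $4$ houses and $v$ lies on $3+t(Q)$, where $t(Q)\le1$. The same description applies at $x$.

If $t(Q)=0$, then $F$ must be a pentagon $xvyuz$. The edge $yy'$ lies on two squares, so $yu$ lies on a triangle. So does $uz$, by symmetry. Then $u$ has two triangles, a contradiction.

If $t(Q)=1$, the triangle on $yy'$ is adjacent to three squares $Q,Q',Q''$, with $y\in Q'$. The vertex $y$ of $F$ lies on $2+t(Q')$ houses, so $t(Q')=2$. Likewise $t(Q'')=2$, and the third vertex of this triangle lies on $5$ houses. Again $F$ must be a pentagon $xvyuz$. The squares on $yu$ and $uz$ both have $t=2$. So $u$ lies on $2+s(T)$ houses, where $T$ is its triangle. Hence $s(T)=2$ and $u$ is an apex, although $v$ is not. This is a contradiction.

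All types are therefore $3.4.m.4$, and every vertex lies on $5$ houses. Either all big faces are pentagons, which is a positive case, or none is. In the latter case $\kappa\le0$, with equality only for $3.4.6.4$.

\subsubsection*{Case $\C_3=2$}
A hinge has type $3.3.a.b$, and its fourth edge leads to another hinge. All other vertices have type $3.a.3.b$. A face adjacent to a diamond contains one of its hinges. Since a hinge lies on just one diamond, and a tip can occur only together with hinges, we have $\C_4\le3$.

If $\C_4=3$, every vertex lies on a diamond, and all faces adjacent to diamonds are squares. This case is positive.

Let $\C_4=2$, and suppose there is a hinge $v$. It has a square $xvv'x'$, where $v'$ is a hinge and $x,x'$ are tips. Let $xx'p$ be the triangle on $xx'$. Both 4-cycles at $x$ and at $x'$ are accounted for. So the faces across $xp$ and $x'p$ have length at least $5$, and $\C_4(p)\le1$. Thus there are no diamonds, and the case is positive.

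Let $\C_4=1$. A vertex of a square lies on no diamond, and so lies on at least four houses. A hinge lies on no house, and so on at most two 5-cycles. Hence squares and diamonds do not both occur. If there are no diamonds, parity gives a contradiction. If there are no squares, every vertex lies on exactly one diamond. Every non-triangular face then repeats the pattern tip, hinge, hinge, tip, and has length at least $8$. This case is negative.

Let $\C_4=0$. Then 5-cycles are faces. Parity excludes $\C_5=1$, and $\C_5=2$ is positive. So $\kappa\le0$, with equality only for $3.6.3.6$.

\subsection{The 5-regular cases}
The cases $\C_3\le2$ are negative, and $\C_3=5$ is positive.

\subsubsection*{Case $\C_3=4$}
The neighbors of a vertex $v$ induce a path $u_0\cdots u_4$, and $v$ has one non-triangular face. Among the edges of this path, neither $u_0u_1$ nor $u_3u_4$ lies on a non-triangular face, and at most one of the other two does. Non-triangular faces have $|W|+O(1)$ edges in $W$, and each such edge is opposite one vertex in a triangle. So all but $O(1)$ vertices of $W$ lie on six diamonds, and the rest lie on seven. If $\C_4\ge7$, the case is therefore positive. So $\C_4=6$, and there are no squares.

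Suppose that a 5-cycle $Z$ has $s\ge1$ vertices inside. If one of them has distance $2$ from $Z$, take the test function equal to $1$ there and to $\frac1{110}(29,35,36,35,29)$ on its neighbors $u_0,\dots,u_4$. It gives $c\le193/55<3.51$, which contradicts Lemma \ref{lem wheel} and \eqref{eq values}. So all $s$ vertices are adjacent to $Z$, and they induce an outerplanar graph. Also $s\ge2$, since $\C_3=4$. The number of edges joining them to $Z$ is thus at least $5s-2(2s-3)=s+6$. But Euler's formula bounds it by $s+4$.

All 5-cycles are therefore faces or fans. A vertex $v$ lies on ten fans: two for each pivot $v,u_1,u_2,u_3$, and one for each pivot $u_0,u_4$. So either every vertex has a pentagon, which is a positive case, or none has. In the latter case $\kappa\le0$, with equality only for $3^4.6$.

\subsubsection*{Case $\C_3=3$}
Here $\kappa\le0$. A flat vertex has type $3^3.4^2$ or $3^2.4.3.4$, and we call it \emph{straight} or \emph{snub} accordingly. We first work in a flat patch. The faces at a vertex form a convex polygon of perimeter $7$, so cycles of length at most $6$ enclose no vertex.

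Group the triangles into edge-connected clusters. These are convex and have no interior vertices. So each is a strip of $k$ triangles or a triangle of side $2$. A straight vertex lies on a side of one cluster. A snub vertex is an acute corner of one cluster and an obtuse corner of another. The table gives the number of diamonds of a cluster through each kind of vertex.
\begin{center}
\begin{tabular}{l|c|c|c|c|c|c}
 & $k=1$ & $k=2$ & $k=3$ & $k=4$ & $k\ge5$ & side $2$\\ \hline
acute & 0 & 1 & 1 & 1 & 1 & 1\\
obtuse & & 1 & 2 & 2 & 2 & \\
straight & & & 2 & 3 & 4 at some vertex & 3
\end{tabular}
\end{center}
Every vertex lies on $D=\C_4-2$ diamonds, and the table shows that $2\le D\le4$. If $D=4$, all vertices are straight.

Let $D=2$, so that all clusters are strips with $k\le3$. Suppose that $k=3$ occurs. By \eqref{eq houses}, its straight vertex lies on at most $9$ houses, and it lies on one fan. An obtuse corner $v$ of this strip is also a corner of a single triangle. If a square at $v$ were adjacent to another square, then $v$ would be next to a straight vertex along a side of one of its clusters, which it is not. So $v$ lies on $10$ houses and one fan. This contradicts the constancy of $\C_5$. Hence all vertices are snub, and $\C_5=10$.

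Let $D=3$. All clusters are strips with $k=4$ or triangles of side $2$, and the former do occur. Their sides have length at most $2$, so squares occur singly or in dominoes. A straight vertex has $\C_5=10$ on a strip and $\C_5=11$ on a triangle of side $2$. So only strips occur. A snub vertex with squares $Q,Q'$ has $\C_5=t(Q)+t(Q')+4$, so all squares lie in dominoes.

The sides of the dominoes now match those of the strips. Each corner of a domino meets one acute and one obtuse corner. It follows that every square is adjacent to two end triangles and one middle triangle of strips. The 6-cycles through a vertex are as follows.
\begin{center}
\begin{tabular}{l|c|c}
enclosed faces & straight & snub\\ \hline
two squares & 1 & 2\\
four triangles & 1 & 2\\
a square with two triangles attached & $6+4$ & $6+2$\\
a square with a diamond attached & $8+3+2$ & $8+1+2$\\ \hline
total & 25 & 23
\end{tabular}
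\end{center}
The summands record whether the vertex lies on the square, otherwise on a triangle adjacent to it, or only on the far triangle.

A reduced closed walk of length $6$ that is not a cycle runs around two triangles. They coincide, share one vertex, or share an edge. Put $\delta(v)=\sum_{T\ni v}(3-s(T))$. The three kinds contribute $3$, $2(18-2\delta)$ and $\delta$ to $c_6/2$. So
\[
\tfrac12c_6(v)=\C_6(v)+39-3\delta(v).
\]
We have $\delta=5$ at straight vertices and $\delta=4$ at snub ones. The resulting values $49$ and $50$ contradict Lemma \ref{lem reduced}.

So $D=2$ or $D=4$. The conclusion extends from the patch to every vertex of $W$ whose surroundings are flat. Indeed, it uses only the number of diamonds and, when $D=2$, the fact that no vertex lies on eleven 5-cycles. This completes the proof of Proposition \ref{prop local}.

\section{Removing the exceptional vertices}\label{sec global}

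An edge-to-edge tiling of the plane by regular polygons with a single vertex type is Archimedean, and is determined by that type \cite[Section 2.1]{GS}. By compactness, a flat patch that avoids the exceptional vertices contains a large ball of $L$. Hence, for some large $M$,
\begin{equation}\label{eq counts}
(A_G^m)_{v,v}=(A_L^m)_{u,u}\qquad\text{for all } m\le M,\ v\in G,\ u\in L.
\end{equation}

\begin{proposition}\label{prop global}
We have $G\cong L/\Gamma$, where $\Gamma$ is a group of symmetries of $L$ acting freely and cocompactly on the plane.
\end{proposition}

It suffices to find a family of cycles in $G$ that surround each vertex as the faces of $L$ do. Filling them with regular polygons gives a closed flat surface whose universal cover is $L$. These cycles need not be faces in $\Sigma$.

\subsection{Tilings with a face of length at least six}

\subsubsection*{The tilings $3.12^2$ and $3.6.3.6$}
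By \eqref{eq counts}, $G$ is the truncation, respectively the line graph, of a cubic graph $H$. Fill in the triangles and compare the shortest essential cycles with those of $L$. We find that $H$ has girth $6$ and that each of its edges lies on two 6-cycles. Each pair of adjacent edges then lies on exactly one, as required.

\subsubsection*{The tiling $6^3$}
The girth is $6$, $\C_6=3$ and $\C_8=0$. Call a vertex \emph{regular} if each pair of its edges lies on one 6-cycle. Suppose that $u$ is regular and its neighbor $v$ is not. The two 6-cycles through $uv$ then share a second edge at $v$. Their symmetric difference has at most $8$ edges, so it is a 6-cycle. By the girth, their union consists of three paths of length $3$ from $u$ to another vertex. Then no neighbor of $u$ is regular. So regularity spreads from two adjacent regular vertices to all of $G$.

\subsubsection*{The tiling $4.8^2$}
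Fill in the 4-cycles. The shortest essential cycles have length $8$, and each vertex lies on two of them. Each alternates between links and other edges. Otherwise it would cross two 4-cycles between opposite corners, and rerouting would give four 8-cycles through a link.

Replacing an edge of an 8-cycle by the other three edges of its 4-cycle gives a 10-cycle. This produces ten 10-cycles through each vertex. In $L$ these account for all essential reduced closed walks of length $10$, so the same is true in $G$.

Suppose two 8-cycles share an edge that is not a link. Their symmetric difference has at most $10$ edges, and where they part it crosses a 4-cycle between opposite corners. No cycle of length at most $10$ does this. So every edge other than a link lies on exactly one 8-cycle.

\subsubsection*{The tiling $4.6.12$}
Use the labels from \eqref{eq coxeter}. As in $L$, each vertex lies on exactly one shortest essential cycle, of length $12$. If this cycle used $s_2$, its cyclic word would contain $s_0s_2$, $s_2s_0$ or $s_1s_2s_1$. A relation would then give a second such cycle meeting it. So its word is $(s_0s_1)^6$.

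\subsubsection*{The tiling $3.4.6.4$}
Here $(\C_3,\C_4,\C_5)=(1,2,5)$. Call an edge a T-edge if it lies on a triangle, and an N-edge otherwise. A triangle is \emph{regular} if its edges lie on three 4-cycles of the form TNTN that together use six different N-edges. All 4- and 5-cycles through its vertices are then accounted for.

Let $Q$ be one of the 4-cycles of a regular triangle. Let $pqr$ be the triangle at its other end, with $p,q\in Q$, and let $pp'$ and $qq'$ be the N-edges at $p,q$ outside $Q$. No further 4- or 5-cycle uses an N-edge of $Q$. We show that $pqr$ is regular.

If the second 4-cycle at $p$ were $p'pqq'$, both 4-cycles at $r$ would pass through its two N-neighbors. These would then lie on three 4-cycles. So the second 4-cycles at $p$ and $q$ are $prsp'$ and $qrs'q'$, where $rs,rs'$ are N-edges. We now know all 4-cycles through $p,q,r$. We also know four 5-cycles through each of $p,q$, and three through $r$.

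If $s=s'$, then $pqq'sp'$ is the fifth 5-cycle at $p$ and $q$. So $sp'$ and $sq'$ lie on no triangle, and $s$ has three N-edges. Hence $s\ne s'$. It follows that neither of $p',s$ is adjacent to either of $q',s'$.

Suppose $p's$ is an N-edge. The fifth 5-cycle at $p$ must then be $pp'xq'q$ or $pp'xs'r$. Write $y=q'$ or $y=s'$ accordingly. Since $x\ne s$, the edge $p'x$ is a T-edge. Since $p'\not\sim y$, the edge $xy$ is an N-edge. Thus $q's'$ is a T-edge, which gives another 5-cycle through $q$ and $r$. In the first case $q$ now lies on six 5-cycles. In the second case $r$ does, counting $rsp'xs'$. So $p's$ is a T-edge, and likewise $q's'$.

All triangles are therefore regular. Fill in the triangles and 4-cycles. As in $L$, each vertex lies on an essential 6-cycle, and there is no essential closed walk of length $7$. Such a 6-cycle thus has no T-edge, and it is the required hexagon.

\subsubsection*{The tiling $3^4.6$}
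Here $(\C_3,\C_4,\C_5)=(4,6,10)$. Let $N(v)$ be the graph induced on the neighbors of $v$, which has five vertices and four edges. Let $\tau(e)$ count the triangles on an edge $e$. Call $v$ \emph{regular} if $N(v)$ is a path $u_0\cdots u_4$ whose edges have $\tau=2,2,1,2$ in this order. All six 4-cycles through $v$ are then diamonds.

Let $v$ be regular. Let $y,y',y''$ complete the second triangles on $u_0u_1$, $u_1u_2$, $u_3u_4$. They are distinct because $\C_4=6$. Counting edges, we find that $N(u_1)$, $N(u_2)$, $N(u_3)$ are paths
\[
y'u_2vu_0y,\qquad u_3vu_1y'z,\qquad z'y''u_4vu_2.
\]
In $N(u_0)$ the vertices $v,u_1$ have degrees $1,2$. The remaining two edges lie on $y$ and two other vertices, so $\tau(u_0y)\ge2$. Equality holds because $\C_4=6$. Thus $u_1$ is regular. Applying this conclusion to $u_1$ shows that $u_2$ is regular.

In the same way $\tau(u_4y'')\ge2$. The vertex $v$ lies on two fans with each pivot $v,u_1,u_2,u_3$, on one with pivot $u_0$, and on $\tau(u_4y'')-1$ with pivot $u_4$. So $\tau(u_4y'')=2$, and all 5-cycles through $v$ are known.

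One 4-cycle through $u_3$ remains. It avoids $v$ and $u_2$, so it uses two of $u_4,y'',z'$ as the neighbors of $u_3$. The pair $u_4,y''$ would give a third triangle on $u_4y''$. The pair $u_4,z'$ would give a new 5-cycle through $v$. Hence $\tau(y''z')=2$, and $u_3$ is regular.

The maps $a:v\mapsto u_1$ and $b:v\mapsto u_3$ have orders $3$ and $2$. Writing them on the right, we have $u_0=vab$ and $u_4=v(ab)^{-1}$. So all vertices are regular, and filling in the triangles gives as cover a Cayley graph of $\Z_3*\Z_2$, the same as for $L$.

Each vertex $v$ therefore lies on exactly one shortest essential cycle, of length $6$. By uniqueness, its two neighbors on this cycle have distance at least $3$ in $N(v)$. So the cycle never uses an edge $vu_2$. Nor does it use $vu_1$, which is such an edge as seen from $u_1$. It therefore always uses $vu_0$. Hence it is an orbit of $ab$, the required hexagon.

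\subsection{Tilings by squares and triangles}
For the remaining four tilings we extend the pattern across the exceptional vertices row by row. Identify the vertices with $\Z^2$, the second coordinate being the row. Say that two consecutive rows are joined by a \emph{zigzag} if $(i,j)$ is adjacent to $(i,j+1)$ and $(i+1,j+1)$.
\begin{itemize}
\item In $4^4$, the rows have no edges and are joined by zigzags.
\item In $3^6$, the rows are paths and are joined by zigzags.
\item In $3^3.4^2$, the rows are paths and are joined alternately by zigzags and by vertical edges.
\item The tiling $3^2.4.3.4$ is the square grid with the additional edges from $(i,j)$ to $(i+1,j+1)$ and from $(i+1,j)$ to $(i+2,j-1)$, for $i,j$ even.
\end{itemize}

A \emph{chart} is a homomorphism from a subgraph of $L$ to $G$ that is injective on the neighbors of each vertex. It sends distinct walks from a vertex $u$ to distinct walks. Call a closed walk at the image of $u$ \emph{new} if it is not the image of a closed walk at $u$. By \eqref{eq counts}, the number of new walks of length $m\le M$ equals the number of closed walks at $u$ in $L$ that leave the domain. The same holds for cycles of length at most $5$. In particular, a chart on a ball of radius at most $M/2$ is injective.

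\begin{lemma}\label{lem rows}
There is an absolute constant $K$ with the following property. A chart defined on rows $-K,\dots,0$ over an interval of columns extends to row $1$, over the same interval shortened by $K$ at each end.
\end{lemma}

\begin{proof}
Every step below involves only a bounded neighborhood. We use the same name for a vertex and its image.

\emph{The tilings $4^4$, $3^6$ and $3^3.4^2$.} For $u$ in row $-j$, let $w_u(a)$ count the paths from $u$ to $a$ that go up at every step. There is no new walk of length at most $2j+1$ at $u$. Any two vertices at bounded distance can be reached by such paths from a common $u$. So, at bounded distances, the chart is injective and its image is an induced subgraph.

For $a,b$ in row $0$, let $\mu(a,b)$ count their common neighbors along edges not yet in the chart. The number of new walks of length $2j+2$ at $u$ is
\[
\sum_{a,b}w_u(a)w_u(b)\mu(a,b).
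\]
This must equal the corresponding sum in $L$. Every interval $[a,b]$ of row $0$ is the support there of some $w_u$. By induction on the length of the interval, $\mu(a,b)$ has the same value as in $L$. This defines the chart on the vertices of row $1$ and the edges below them, injectively at bounded distances.

Now count the new walks of length $2j+3$. They give the same sum over row $1$, with adjacency in place of $\mu$. So the edges within row $1$ are as in $L$.

\emph{The tiling $3^2.4.3.4$.} Write $c_i,a_i,b_i$ for the vertices of rows $-1,0,1$. The diagonals are $a_0b_1$, $a_1c_2$ and their translates. Each statement below also holds with all indices shifted by an even number. No new triangle or 4-cycle passes through any $c_i$.

There is one new triangle at $a_1$. It does not use the edge $a_1a_2$, since this would give a new 4-cycle at $c_2$. So it is $a_0a_1b_1$, where $b_1$ is defined as the fifth neighbor of $a_1$. For the same reasons $b_1\ne a_{-1},c_0$. Let $b_0$ be the last neighbor of $a_0$. The last triangle at $a_0$ can only be $a_0b_0b_1$. Add these triangles to the chart. Now there is no new 5-cycle at $c_1$, and there is exactly one new 4-cycle at each $a_i$.

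Let $Z_1$ be the one at $a_1$. It uses $a_1a_2$, since otherwise there would be a fourth triangle at $a_0$. If it also used $a_1a_0$, it would equal $Z_{-1}$, and so would be $a_{-1}a_0a_1a_2$. Then $c_1c_0a_{-1}a_2c_2$ would be a new 5-cycle. Hence $Z_1=a_1b_1xa_2$. Also $x\ne a_3$, because $Z_3$ does not use $a_2a_3$. So $x$ is $b_2$ or $b_3$.

Suppose $x=b_3$, and write $Z_3=a_3b_3x'a_4$. Six 5-cycles through $a_3$ lie in the chart. Three more arise by attaching $a_3a_4c_4$, $a_2a_3b_3$ or $a_4b_4b_5$ to $Z_3$. A tenth arises by attaching $a_2a_3b_3$ to $Z_1$. Since $\C_5=10$, there are no others. Hence the edge $b_3x'$ lies on no triangle. Moreover $x'\ne b_1$, as $a_1a_2a_3a_4b_1$ would be an eleventh.

The neighbors of $b_3$ are thus $a_2,a_3,b_1,b_2,x'$, and its third triangle must be $b_1b_2b_3$. But then $a_1b_1b_2a_2$ is a second new 4-cycle at $a_1$. So $x=b_2$, and the chart extends.
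\end{proof}

We now finish the proof of Proposition \ref{prop global}. Let $E$ consist of the vertices of $W$ of the wrong type and the neighbors of $W$ outside $W$. Then $|E|=O(1)$. Let $\rho$ be sufficiently large in terms of $g$. We claim that each $y\in E$ is the center of a copy of the ball of radius $\rho$ in $L$.

Since $W$ is connected and large, it has a vertex within distance $\rho$ of $y$ whose distance from $E$ is at least $\rho/O(1)$. A ball of comparable radius about that vertex is the image of an injective chart. So at least $\rho^2/O(1)$ vertices of $W$ lie within distance $2\rho$ of $y$.

From each of these vertices, follow a row in the flat part of $\Sigma$ for $K'\rho$ steps in both directions. Here $K'$ is an absolute constant much larger than $K$. A row can be traced backwards from its last vertex and its direction there. So only $O(\rho)$ starting vertices give rows that come within a fixed bounded distance of $E$. Any other starting vertex gives a chart on a long strip of the width needed in Lemma \ref{lem rows}. Apply the lemma repeatedly upwards and, using a half-turn, downwards. We obtain a chart on a ball of radius $4\rho$ about the starting vertex, which proves the claim.

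Every vertex outside $W$ is within distance $\rho/2$ of $E$. Otherwise some such ball would contain two paths running from the center, or a neighbor of it, to distance $\rho/2$, one in $W$ and one outside $W$. Each concentric cycle crossing both paths would contain an edge leaving $W$, contrary to Lemma \ref{lem region}(3).

So every vertex of $G$ has the same neighborhood of radius $3$ as a vertex of $L$. The triangles and chordless 4-cycles form the required family. \qed

\section{Walk-regular quotients of the tilings}\label{sec quotients}

Let $T$ be the translation lattice of $L$ and $P$ its point group, which contains $-1$. Put $\Lambda=\Gamma\cap T$ and $\Lambda^*=\{\xi\in\R^2:\xi\cdot\Lambda\subset2\pi\Z\}$. By \eqref{eq counts}, the nonzero vectors of $\Lambda$ have large length. So $\Lambda^*$ has a basis of vectors that tend to zero as the tree-width grows.

Consider $A_L$ on functions satisfying $\psi(v+\tau)=e^{i\xi\cdot\tau}\psi(v)$ for $\tau\in T$. By the Perron--Frobenius theorem and perturbation theory, the eigenvalues close to $d$ form a single simple analytic branch $\theta(\xi)$, with $\xi$ near $0$. It is $P$-invariant and has a nondegenerate maximum at $0$. Choose analytic eigenfunctions $\psi_\xi$ with $\psi_0=1$, $\psi_{-\xi}=\overline{\psi_\xi}$ and mean square $1$. Put $p_v(\xi)=|\psi_\xi(v)|^2$. Up to a constant factor, the spectral projection of $L/\Lambda$ for an eigenvalue $\theta$ close to $d$ is
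\[
E_\theta(u,v)=\sum_{\xi\in\Lambda^*,\ \theta(\xi)=\theta}\psi_\xi(u)\overline{\psi_\xi(v)}.
\]

\subsection{The Klein bottle}
Suppose that $\Gamma$ contains a glide reflection $\gamma$, with linear part $m$. Walk-regularity says that $E_\theta(v,v)+E_\theta(v,\gamma v)$ is constant. Translating $v$ by $\tau\in T$ leaves the first term unchanged. It multiplies the $\xi$-term of the second by $e^{i(\xi-m\xi)\cdot\tau}$.

Choose a short nonzero $\xi_0\in\Lambda^*$ with $m\xi_0=-\xi_0$. On the line $\xi-m\xi=2\xi_0$, the function $\theta$ is strictly concave and symmetric about $\xi_0$. So for the eigenvalue $\theta(\xi_0)$, the nontrivial character $e^{2i\xi_0\cdot\tau}$ occurs exactly once, with a nonzero coefficient. This is a contradiction. Hence $\Gamma=\Lambda$, which settles case (1) of Theorem \ref{main}.

\subsection{The torus}
Let $L$ be one of the other seven tilings, so that $P$ contains a rotation of order $4$ or $6$. Identify $\R^2$ with $\mathbb C$. The function $p_v$ is even, so
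\[
p_v(\xi)=1+\operatorname{Re}(\zeta_v\xi^2)+O(|\xi|^4).
\]
There is no $|\xi|^2$ term, by vertex-transitivity and the normalization. The numbers $\zeta_v$ have mean zero, and are permuted transitively by the action of $P$ on quadratic forms.

\begin{lemma}\label{lem zeta}
We have $\zeta_v\ne0$.
\end{lemma}

\begin{proof}
Write $\psi_\xi(v)=1+i\xi\cdot H(v)+O(|\xi|^2)$. Then $H$ is the harmonic placement of $L$ commuting with $T$. It is unique up to translation, and so has all the symmetries of $L$. The vectors $e_w=H(w)-H(v)$, for $w\sim v$, sum to zero. Compare second-order terms in
\[
\sum_{w\sim v}|\psi_\xi(w)-\psi_\xi(v)|^2=\sum_{w\sim v}(p_w-p_v)+2(d-\theta)p_v.
\]
If all $\zeta_v$ vanished, $\sum_w(\xi\cdot e_w)^2$ would be a multiple of $|\xi|^2$. This means that $\sum_we_w^2=0$.

In a cubic tiling this would force three vectors of equal length at angles $2\pi/3$. But by symmetry, two of them meet at the angle $\pi/3$ or $\pi/2$. In the other tilings, symmetry and $\sum e_w=0$ determine the vectors up to similarity. With $s=i\sqrt3$, they are as follows.
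\begin{center}
\begin{tabular}{l|l|l}
$L$ & $e_w$ & $\sum e_w^2$\\ \hline
$3.6.3.6$ & $\pm2,\ \pm(1+s)$ & $4+4s$\\
$3.4.6.4$ & $e^{\pm\pi i/6},\ \sqrt3\,e^{\pm2\pi i/3}$ & $-2$\\
$3^2.4.3.4$ & $4\pm2i,\ -2\pm4i,\ -4$ & $16$\\
$3^4.6$ & $-4+2s,\ -1-3s,\ 3+s,\ 2s,\ 2-2s$ & $-36-12s$
\end{tabular}
\end{center}
None of the sums vanishes.
\end{proof}

Next we exclude accidental coincidences of eigenvalues. Call $\xi$ \emph{rational} if the character $e^{i\xi\cdot\tau}$ of $T$ has finite order. Every element of $\Lambda^*$ is rational. Let $P'\supset P$ be the group of rational linear maps that preserve $\theta$ near $0$.

\begin{lemma}\label{lem torsion}
The group $P'$ is finite. There are finitely many lines through $0$ such that, if $\xi,\eta$ are rational and near $0$, $\xi$ lies on none of the lines, and $\theta(\xi)=\theta(\eta)$, then $\eta\in P'\xi$.
\end{lemma}

\begin{proof}
A rational pair $(\xi,\eta)$ is a torsion point of $(\mathbb C^*)^4$. Laurent's theorem \cite{La} says that the Zariski closure of any set of torsion points is a finite union of torsion translates of subtori. Apply it to the rational pairs with $\theta(\xi)=\theta(\eta)$ in a neighborhood of $0$. Shrink the neighborhood until the closure stabilizes. Each component is then a subtorus, in which the pairs arbitrarily close to $0$ are Zariski dense. Since $\theta$ is an algebraic function of the character, $\theta(\xi)=\theta(\eta)$ holds identically near $0$ on the corresponding rational subspace $V$.

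If $(0,\eta)\in V$, then $\eta=0$, because $\theta$ has a strict maximum at $0$. So $V$ either projects into a line or is the graph of an element of $P'$. Conversely, every such graph is one of the finitely many subspaces $V$.
\end{proof}

A finite subgroup of $GL_2(\mathbb Q)$ has no rotation of order greater than $6$. So $P'$ and $P$ contain the same rotations. For the tilings in case (2), $P$ is dihedral of order $8$, and $P'=P$.

Call a set $Q\subset P'$ \emph{balanced} if the analytic function $\sum_{h\in Q}p_v(h\xi)$ of $\xi$ does not depend on $v$. Choose an open disc $O$ close to $0$, depending only on $L$, which avoids the lines of Lemma \ref{lem torsion} and the mirrors of $P'$. Choose it also so that, for every unbalanced $Q$, the sum depends on $v$ at every point of $O$.

For $\xi\in\Lambda^*\cap O$, put $Q_\xi=\{h\in P':h\xi\in\Lambda^*\}$. By Lemma \ref{lem torsion},
\[
E_{\theta(\xi)}(v,v)=\sum_{h\in Q_\xi}p_v(h\xi).
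\]
So $Q_\xi$ is balanced. Write $h^*$ for the action of $h$ on the coefficient $\zeta$. A rotation through $\alpha$ multiplies $\zeta$ by $e^{2i\alpha}$, and a reflection acts antilinearly. Since the $\zeta_v$ have mean zero, we obtain
\begin{equation}\label{eq balance}
\sum_{h\in Q_\xi}h^*\zeta_v=0\qquad\text{for all }v.
\end{equation}
Note that $1\in Q_\xi=-Q_\xi$. When the tree-width is large, $O$ contains a $6\times6$ block of points of $\Lambda^*$.

\subsubsection*{Case (3)}
By Lemma \ref{lem zeta}, the $\zeta_v$ span $\mathbb C$ over $\R$. So the operator in \eqref{eq balance} vanishes, and so does its complex-linear part $\sum e^{2i\alpha}$. This forces $Q_\xi$ to contain all six rotations. The points of $\Lambda^*\cap O$ generate $\Lambda^*$. Hence $\Lambda^*$, and with it $\Lambda$, is invariant under rotation by $\pi/3$.

\subsubsection*{Case (2)}
Here $\zeta_v$ takes two opposite nonzero values, one on each class. By \eqref{eq balance}, $Q_\xi$ contains an element that interchanges the classes. Up to sign there are two such elements $h_1,h_2$. So $\Lambda^*\cap O$ is covered by the two subgroups $\Lambda^*\cap h_i^{-1}\Lambda^*$.

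Two proper subgroups cannot cover a $6\times6$ block. To see this, we may assume that both have prime index. If both indices are $2$, they miss a coset of $2\Lambda^*$. Otherwise they contain at most $18$ and $12$ points of the block. Hence some $h_i$ preserves $\Lambda$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
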